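\documentclass[11pt]{amsart}

\usepackage{times}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{ass}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{cor}{Corollary}

\newcommand\EE{\mathbb E}
\newcommand\NN{\mathbb N}
\newcommand\RR{\mathbb R}
\newcommand\PP{\mathbb P}
\newcommand\QQ{\mathbb Q}
\newcommand\WW{\mathbb W}
\newcommand\ZZ{\mathbb Z}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cI{\mathcal I}
\newcommand\cJ{\mathcal J}
\newcommand\cK{\mathcal K}
\newcommand\cN{\mathcal N}
\newcommand\sX{\mathsf X}
\newcommand\bY{\mathbf Y}
\newcommand\TV{\mathrm{TV}}
\newcommand\bone{\mathbf 1}
\newcommand\pa{\partial}

\begin{document}
\title[Asymptotics of MLE in partially observed diffusions]{Strong consistency and asymptotic normality of MLE in partially observed diffusion models}
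\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the maximum likelihood estimator (MLE) of a parameter that enters the drift, the diffusion coefficient and the observation function of an elliptic diffusion observed in white noise. Ekren and Nadtochiy showed that MLE is consistent in probability when the coefficients are periodic. Under weaker assumptions, which also admit dissipative signals on the whole space and unbounded observation functions, we prove a non-asymptotic exponential deviation bound. It gives almost sure consistency and explicit rates for the fitted law of the observation. For a finite-dimensional parameter and $C^1$ coefficients, we prove local asymptotic normality. If, in addition, the parameter is identifiable and the Fisher information is invertible, then MLE is asymptotically normal and efficient, and its normalized error has sub-Gaussian tails. The proofs use no stability property of the filter.
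\end{abstract}

\maketitle

\section{Introduction and main results}

Let a hidden signal $X$, with values in $\RR^q$, solve
\begin{align}
dX_t=b^\theta(X_t)\,dt+\sigma^\theta(X_t)\,dB_t,\quad X_0\sim\nu,\label{eq.X}
\end{align}
and suppose that one sees only the $\RR^m$-valued process
\begin{align}
dY_t=h^\theta(X_t)\,dt+dW_t,\quad Y_0=0.\label{eq.Y}
\end{align}
Here $B$ and $W$ are standard Brownian motions, and $X_0,B,W$ are independent. The parameter $\theta$ belongs to a metric space $(\Theta,\bar d)$ and has to be recovered from the path $Y_{[0,T]}$.

\smallskip

Our aim is to describe the maximum likelihood estimator (MLE) of $\theta$ for large $T$. The closest earlier work is that of Ekren and Nadtochiy \cite{EN} (see also \cite{NY}). They assume that the coefficients are periodic and show that MLE converges in probability, with no rate, to the set of parameters that produce the true law of $Y$. In continuous time, asymptotic normality of MLE is known for finite-state signals \cite{Chigansky} and for linear Gaussian models: see \cite{Kutoyants} and, for a linear model with feedback from the observation, the recent paper \cite{GG}. In discrete time, strong consistency holds on general state spaces \cite{DMOvH}, whereas the general theorems on asymptotic normality \cite{BRR}, \cite{JP}, \cite{DMR} ask for a finite state space or for transition densities that are bounded above and away from zero. We strengthen the theorem of \cite{EN} to almost sure convergence with an exponential bound, remove the requirement of periodicity, and identify the limiting distribution of MLE. We know of no earlier proof of asymptotic normality of MLE for general nonlinear models \eqref{eq.X}--\eqref{eq.Y}, even on a torus.

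The obstacle on an unbounded domain is that the method of \cite{Chigansky}, \cite{DMR}, \cite{EN} rests on the exponential stability of the filter, which is not available in this generality (see the discussion in \cite{EN}). Our proofs do not involve the filter. They have three ingredients: (i) a coupling with a singular feedback, which compares the likelihoods of two nearby parameters for every observed path; (ii) a coupling with a linear feedback, which bounds the likelihood ratio from below by the conditional expectation of an explicit exponential, even when $\sigma$ depends on $\theta$; and (iii) a conditional central limit theorem for the exponent, based on the fact that revealing the endpoints of the signal over a long window adds a negligible fraction of information.

Several ideas are borrowed. Exponentially consistent tests serve as a substitute for filter stability in \cite{DMOvH}. Couplings by feedback and change of measure appear in \cite{HMS}, \cite{Wang} and, for two different diffusion coefficients, in \cite{RW}. Deducing local asymptotic normality from that of a more informative experiment goes back to \cite{LeCamYang}; see \cite{BR} for finite-state hidden Markov models. The fact mentioned in (iii) is a finite-window relative of the conditional ergodicity theorem of \cite{vH}. The passage from the likelihood ratio to MLE follows the method of \cite{IK}.

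\medskip

We turn to the assumptions. Fix $\Lambda\geq1$ and $q_0\in\{0,\ldots,q\}$. For $x\in\RR^q$, set
\begin{align*}
x^\circ:=(x_{q_0+1},\ldots,x_q),\qquad V(x):=(1+|x^\circ|^2)^{1/2},\qquad a^\theta:=\sigma^\theta(\sigma^\theta)^\top.
\end{align*}

\begin{ass}\label{ass:rec}
For every $\theta$, the functions $a^\theta,b^\theta,h^\theta$ are $1$-periodic in each of the first $q_0$ coordinates, and $x^\circ\cdot b^\theta(x)^\circ\leq\Lambda-|x^\circ|^2/\Lambda$ for all $x$.
\end{ass}

If $q_0=q$, the inequality is void, $V\equiv1$, and we are in the periodic setting of \cite{EN}. If $q_0=0$, there is no periodicity.

\begin{ass}\label{ass:reg}
For every $\theta$, the functions $a^\theta$ and $b^\theta$ are $\Lambda$-Lipschitz, $h^\theta\in C^2$, and
\begin{align*}
\Lambda^{-1}\mathrm{Id}\leq a^\theta\leq\Lambda\,\mathrm{Id},\qquad |b^\theta(0)|+|h^\theta(0)|+\|\nabla h^\theta\|_\infty+\|\nabla^2h^\theta\|_\infty\leq\Lambda.
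\end{align*}
\end{ass}

The law of $(X,Y)$ depends on $\sigma^\theta$ only through $a^\theta$, so we take $\sigma^\theta=\sqrt{a^\theta}$ from now on. Then \eqref{eq.X} has a unique strong solution. We write $\PP^{\theta,\nu}$ for the underlying probability, $\PP^{\theta,\nu}_Y$ and $\PP^{\theta,\nu}_{Y,T}$ for the laws of $Y$ and $Y_{[0,T]}$, and $(\cF^Y_t)$ for the filtration of $Y$. The projection of $X$ on $\sX:=(\RR/\ZZ)^{q_0}\times\RR^{q-q_0}$ is a Markov process, whose transition kernel is denoted $P^\theta_t$. We identify $\sX$ with $[0,1)^{q_0}\times\RR^{q-q_0}$ when needed, and we use the convention $\|\PP-\QQ\|_\TV:=\sup_A|\PP(A)-\QQ(A)|$.

A probability measure $\nu$ is called \emph{sub-Gaussian}, with constant $\Lambda'$, if $\int e^{V^2/\Lambda'}d\nu\leq\Lambda'$. In the periodic setting every $\nu$ is sub-Gaussian with constant $2$.

\begin{lemma}\label{le:ergodic}
Under Assumptions \ref{ass:rec} and \ref{ass:reg}, the semigroup $(P^\theta_t)$ has a unique invariant law $\nu^\theta_0$. This law is sub-Gaussian with constant $C$, it is equivalent to $P^\theta_t(x,\cdot)$ for all $t>0$ and $x\in\sX$, and
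\begin{align}
\|P^\theta_t(x,\cdot)-\nu^\theta_0\|_\TV\leq C\,V(x)\,e^{-ct},\label{eq.ergodic}
\end{align}
where $c,C>0$ depend only on $q$ and $\Lambda$.
\end{lemma}

This lemma is essentially known. We prove it in Subsection \ref{subse:ergodic} to keep track of the constants. The distance between two models is measured by
\begin{align*}
\varrho(\theta,\theta'):=\sup_{x}\left(|a^\theta-a^{\theta'}|+\frac{|b^\theta-b^{\theta'}|+|h^\theta-h^{\theta'}|}{V}\right)(x).
\end{align*}

\begin{ass}\label{ass:cont}
The space $\Theta$ is compact, and $\lim_{\delta\downarrow0}\sup_{\bar d(\theta,\theta')\leq\delta}\varrho(\theta,\theta')=0$.
\end{ass}

Let $\cN(\eta)<\infty$ be the smallest number of $\varrho$-balls of radius $\eta$ that cover $\Theta$.

\begin{remark}
Assumptions 1--3 of \cite{EN} imply Assumptions \ref{ass:rec}--\ref{ass:cont} with $q_0=q$. Even in that case ours are weaker, because \cite{EN} requires $a^\theta$ and $h^\theta$ to be continuous in $\theta$ in the norms of $C^1$ and $C^2$, respectively.
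\end{remark}

The data can reveal no more about $\theta$ than the stationary law of the observation does. Accordingly, we set, for $K\geq1$,
\begin{align*}
\overline\Theta(\theta):=\big\{\theta'\in\Theta:\ \PP^{\theta',\nu_0^{\theta'}}_Y=\PP^{\theta,\nu^\theta_0}_Y\big\},\qquad
d_K(\theta,\theta'):=\big\|\PP^{\theta,\nu^\theta_0}_{Y,K}-\PP^{\theta',\nu^{\theta'}_0}_{Y,K}\big\|_\TV.
\end{align*}
Thus $\theta'\in\overline\Theta(\theta)$ if and only if $d_K(\theta,\theta')=0$ for all $K$.

\smallskip

We work with Clark's pathwise version of the likelihood \cite{Clark}. For a deterministic continuous path $y$ with $y_0=0$, define
\begin{align}
&\Phi^\theta_T(X,y):=h^\theta(X_T)\cdot y_T-\int_0^Ty_t\cdot dh^\theta(X_t)-\frac12\int_0^T|h^\theta(X_t)|^2dt,\label{eq.Phi}\\
&L^{\theta,\nu}_T(y):=\EE^{\theta,\nu}\exp\Phi^\theta_T(X,y).\nonumber
\end{align}
When $y$ is a Brownian path independent of $X$, the first two terms in \eqref{eq.Phi} add up to $\int_0^Th^\theta(X_t)\cdot dy_t$. Applying the Cameron--Martin formula conditionally on $X$, we see that $L^{\theta,\nu}_T:=L^{\theta,\nu}_T(Y)$ is the density of $\PP^{\theta,\nu}_{Y,T}$ with respect to the Wiener measure $\WW_T$. Hence it agrees a.s.\ with the likelihood of \cite{EN}.

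\begin{definition}
An $(\cF^Y_t)$-adapted $\Theta$-valued process $\hat\theta^\nu$ is an MLE for the initial law $\nu$ if, for every $T$, it holds $\WW_T$-a.s.\ that $\hat\theta^\nu_t$ maximizes $\theta\mapsto L^{\theta,\nu}_t$ for all $t\leq T$.
\end{definition}

In what follows, $\nu$ is the initial law used to compute MLE and $\nu'$ is the one that generates the data. Our first main result is a deviation bound that is uniform in the true parameter. (Probabilities of events that involve $\hat\theta^\nu_t$ for uncountably many $t$ are understood as outer probabilities.)

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:rec}--\ref{ass:cont} hold, and let $\nu,\nu'$ be sub-Gaussian with constant $\Lambda'$. There exist $c,C>0$, depending only on $(q,m,\Lambda,\Lambda')$, such that any MLE $\hat\theta^\nu$ satisfies
\begin{align*}
\PP^{\theta,\nu'}\left(d_K(\hat\theta^\nu_t,\theta)\geq\varepsilon\ \text{ for some }t\geq T\right)\leq C\,\cN\!\left(c\,\varepsilon^4/K^2\right)e^{-c\,\varepsilon^2T/K},
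\end{align*}
for all $\theta\in\Theta$, $K\geq1$, $\varepsilon\in(0,1]$ and $T>0$.
\end{theorem}

\begin{cor}\label{cor:consistency}
In the setting of Theorem \ref{thm:main}, for any $\theta\in\Theta$ and $\varepsilon>0$, there exist $c,C>0$ such that
\begin{align*}
\PP^{\theta,\nu'}\left(\bar d\big(\hat\theta^\nu_t,\overline\Theta(\theta)\big)\geq\varepsilon\ \text{ for some }t\geq T\right)\leq Ce^{-cT},\quad T>0.
\end{align*}
Moreover, $\bar d(\hat\theta^\nu_t,\overline\Theta(\theta))\to0$ holds $\PP^{\theta,\nu'}$-a.s.\ for every initial law $\nu'$, sub-Gaussian or not.
\end{cor}

Taking $q_0=q$ and $\nu'=\nu^\theta_0$, and keeping only the convergence in probability, one recovers Theorem 1 of \cite{EN}. Since $\bar d$ enters our assumptions only through its topology, rates have to be stated in terms of the law of the observation.

\begin{cor}\label{cor:rates}
Let Assumptions \ref{ass:rec}--\ref{ass:cont} hold, and let $\nu$ be sub-Gaussian. For any $\theta$, $\nu'$ and $K\geq1$, the following hold $\PP^{\theta,\nu'}$-a.s.\ as $t\to\infty$.
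\begin{enumerate}
\item[(a)] If $q_0=q$ (in particular, under the assumptions of \cite{EN}), then $d_K(\hat\theta^\nu_t,\theta)=O(t^{-1/(4q+2)})$.
\item[(b)] If $\Theta\subset\RR^p$ and $\varrho(\theta',\theta'')\leq C|\theta'-\theta''|$ on $\Theta$, then $d_K(\hat\theta^\nu_t,\theta)=O(\sqrt{\log t/t})$.
\end{enumerate}
\end{cor}

\smallskip

For the limiting distribution, we fix the true parameter $\theta_0$ and ask for one continuous derivative.

\begin{ass}\label{ass:diff}
The set $\Theta\subset\RR^p$ carries the Euclidean metric and contains an open ball centered at $\theta_0$. On the product of this ball and $\RR^q$, the function $(\theta,x)\mapsto(a^\theta,b^\theta,h^\theta)(x)$ is of class $C^1$, with $|\pa_\theta a|\leq\Lambda$ and $|\pa_\theta b|+|\pa_\theta h|\leq\Lambda V$.
\end{ass}

\begin{theorem}\label{thm:LAN}
Under Assumptions \ref{ass:rec}--\ref{ass:diff}, there exist a matrix $\cI\geq0$ and $\cF^Y_T$-measurable random vectors $\Delta_T$ with the following property. For any sub-Gaussian $\nu$ and any $v_T\to v\in\RR^p$, we have, under $\PP^{\theta_0,\nu}$, as $T\to\infty$,
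\begin{align*}
\log\frac{L_T^{\theta_0+v_T/\sqrt T,\nu}}{L^{\theta_0,\nu}_T}=v\cdot\Delta_T-\frac12v^\top\cI v+o_\PP(1),\qquad\Delta_T\Rightarrow\mathrm N(0,\cI).
\end{align*}
The matrix $\cI$ is the Fisher information per unit of time: for $\nu=\nu_0^{\theta_0}$, the vector $\sqrt T\Delta_T$ is the $L^1(\PP^{\theta_0,\nu})$-derivative of $\theta\mapsto L^{\theta,\nu}_T/L^{\theta_0,\nu}_T$ at $\theta_0$, and $\EE^{\theta_0,\nu}[\Delta_T\Delta_T^\top]\to\cI$.
\end{theorem}

\begin{theorem}\label{thm:CLT}
Let Assumptions \ref{ass:rec}--\ref{ass:diff} hold, let $\overline\Theta(\theta_0)=\{\theta_0\}$, and let $\cI$ be invertible. Then, for any sub-Gaussian $\nu,\nu'$ and any MLE $\hat\theta^\nu$, the following hold.
\begin{enumerate}
\item[(a)] There exist $c,C>0$ such that $\PP^{\theta_0,\nu'}(\sqrt T|\hat\theta^\nu_T-\theta_0|\geq r)\leq Ce^{-cr^2}$ for all $r,T>0$.
\item[(b)] Under $\PP^{\theta_0,\nu'}$,
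\begin{align*}
\sqrt T(\hat\theta^\nu_T-\theta_0)=\cI^{-1}\Delta_T+o_\PP(1)\ \Rightarrow\ \mathrm N(0,\cI^{-1}),
\end{align*}
all moments of $\sqrt T(\hat\theta^\nu_T-\theta_0)$ converge, and $2\log(\max_\theta L_T^{\theta,\nu}/L_T^{\theta_0,\nu})\Rightarrow\chi^2_p$.
\item[(c)] For any $v\in\RR^p$ and $\theta_T:=\theta_0+v/\sqrt T$, we have $\sqrt T(\hat\theta^\nu_T-\theta_T)\Rightarrow\mathrm N(0,\cI^{-1})$ under $\PP^{\theta_T,\nu'}$. Thus MLE is regular and attains the bound of H\'ajek's convolution theorem.
\end{enumerate}
\end{theorem}

The invertibility of $\cI$ can be checked on a finite window, with no reference to the filter. A related criterion for discrete-time models is given in \cite{Douc}.

\begin{proposition}\label{prop:Fisher}
Let Assumptions \ref{ass:rec}--\ref{ass:diff} hold. Suppose that, for every $v\neq0$, there exist $K\geq1$ and a function $F$ of $Y_{[0,K]}$ such that $\EE^{\theta,\nu^\theta_0}F^4$ is bounded near $\theta_0$ and $\theta\mapsto\EE^{\theta,\nu^\theta_0}F$ has a non-zero derivative at $\theta_0$ in the direction $v$. Then $\cI$ is invertible.
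\end{proposition}

\begin{remark}
For example, let $\Theta$ be a compact rectangle in $(0,\infty)^2$, and let $dX_t=-\theta_1X_t\,dt+\sqrt{2\theta_1\theta_2}\,dB_t$ and $dY_t=\cos(X_t)\,dt+dW_t$. In the stationary regime,
\begin{align*}
\EE Y_1=e^{-\theta_2/2},\qquad\EE Y_1^2=1+e^{-\theta_2}\int_0^1\!\!\int_0^1\cosh\big(\theta_2e^{-\theta_1|t-s|}\big)\,ds\,dt.
\end{align*}
This pair of moments is an injective function of $\theta$ with an invertible differential. Hence Theorem \ref{thm:CLT} applies at every interior point of $\Theta$.
\end{remark}

\medskip

The key to Theorem \ref{thm:main} is a deterministic estimate, which may be of independent use: the log-likelihood per unit of time is $1/2$-H\"older with respect to $\varrho$, uniformly in the horizon. For $\eta\in(0,1]$ and a continuous path $y$ with $y_0=0$, define $z^\eta$ and $Q^\eta_T(y)$ by
\begin{align*}
z^\eta_t=y_t-\frac1\eta\int_0^tz^\eta_s\,ds,\qquad Q^\eta_T(y):=1+T+|z^\eta_T|^2+\frac1\eta\int_0^T|z^\eta_t|^2dt.
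\end{align*}
For a typical observation, $Q^\eta_T$ is of order $T$, uniformly in $\eta$ (Lemma \ref{le:Q}).

\begin{proposition}\label{prop:robust}
Let Assumptions \ref{ass:rec} and \ref{ass:reg} hold, and let $\nu$ be sub-Gaussian with constant $\Lambda'$. Then $L^{\theta,\nu}_T(y)$ is finite, positive and continuous in $(T,y)$. There exist $\eta_0,C>0$, depending only on $(q,m,\Lambda,\Lambda')$, such that $\varrho(\theta,\theta')\leq\eta\leq\eta_0$ implies
\begin{align*}
\big|\log L^{\theta',\nu}_T(y)-\log L^{\theta,\nu}_T(y)\big|\leq C\sqrt\eta\,\big(Q^1_T(y)+Q^\eta_T(y)\big)\quad\text{for all $T$ and $y$.}
\end{align*}
\end{proposition}

\begin{remark}
If $y$ is locally $1/3$-H\"older, then $\sup_{t\leq T}|z^\eta_t|=O(\eta^{1/3})$, so $\sqrt\eta\,Q^\eta_T(y)\to0$ as $\eta\downarrow0$. The likelihood is therefore a.s.\ continuous in $\theta$, and an MLE exists by measurable selection.
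\end{remark}

\begin{remark}
As in \cite{EN}, we do not treat degenerate signals or correlated noises. Theorems \ref{thm:LAN} and \ref{thm:CLT} are stated for a fixed $\theta_0$, and we do not claim that the exponent in Corollary \ref{cor:rates}(a) is optimal.
\end{remark}

The paper is organized as follows. Section \ref{se:properties} collects moment bounds and constructs the linear feedback coupling (Lemmas \ref{le:coupling} and \ref{le:distances}). Section \ref{se:consistency} proves Proposition \ref{prop:robust}, shows that distinct observation laws separate at an explicit exponential rate (Lemma \ref{le:affinity}), and deduces Theorem \ref{thm:main} with its corollaries. Section \ref{se:normality} linearizes the coupling (Lemma \ref{le:linear}), removes the endpoints of the signal from the conditioning (Lemma \ref{le:endpoints}), and proves the conditional central limit theorem (Proposition \ref{prop:CCLT}). Theorems \ref{thm:LAN} and \ref{thm:CLT} and Proposition \ref{prop:Fisher} are derived at the end of that section.

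\section{Preliminary results}\label{se:properties}

Assumptions \ref{ass:rec}--\ref{ass:cont} are in force from now on, and all initial laws are sub-Gaussian unless we say otherwise. The constants $c,C>0$ may change from line to line. In Sections \ref{se:properties} and \ref{se:consistency}, apart from the proofs of the two corollaries, they depend only on $(q,m,\Lambda,\Lambda')$ and on the order $k$ of a moment, when there is one. Matrices carry the Hilbert--Schmidt norm.

The matrix square root is smooth on positive definite matrices. Hence, with $\varrho=\varrho(\theta,\theta')$,
\begin{equation}\label{eq.coef}
\begin{aligned}
&|b^\theta|+|h^\theta|\leq CV,\quad|\sigma^\theta|+|(\sigma^\theta)^{-1}|\leq C,\quad|\sigma^{\theta'}(x')-\sigma^\theta(x)|\leq C(|x'-x|+\varrho),\\
&|b^{\theta'}(x')-b^\theta(x)|+|h^{\theta'}(x')-h^\theta(x)|\leq C(|x'-x|+\varrho\,V(x)).
\end{aligned}
\end{equation}
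For a continuous local martingale $N$ with $N_0=0$, the process $\cE(N):=\exp(N-\langle N\rangle/2)$ is a supermartingale. By the Cauchy--Schwarz inequality, for any random variable $A$,
\begin{align}
\EE\,e^{N_T+A}=\EE\big[\cE(2N)_T^{1/2}\,e^{\langle N\rangle_T+A}\big]\leq\big(\EE\,e^{2\langle N\rangle_T+2A}\big)^{1/2}.\label{eq.CS}
\end{align}
The next lemma is proved in Subsection \ref{subse:moments}.

\begin{lemma}\label{le:moments}
For all $0<\epsilon\leq c$, $t\geq0$, $K\geq1$ and $n\in\NN$,
\begin{align}
&\EE^{\theta,\delta_x}\exp\big(\epsilon V^2(X_t)\big)\leq\exp\big(\epsilon e^{-ct}V^2(x)+C\epsilon\big),\label{eq.mom1}\\
&\EE^{\theta,\nu}\exp\Big(\epsilon V^2(X_t)+\epsilon\int_0^tV^2(X_s)\,ds\Big)\leq Ce^{Ct},\label{eq.mom2}\\
&\EE^{\theta,\nu}\exp\Big(\epsilon\sum_{j=0}^nV^2(X_{jK})\Big)\leq Ce^{C\epsilon n}.\label{eq.mom3}
\end{align}
In particular, each moment of $V(X_t)$ is bounded uniformly in $t$.
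\end{lemma}

The \emph{block} on $[s,t]$ consists of the projection of $X_s$ on $\sX$ and the increments of $(B,W)$ on $[s,t]$. It determines the projection of $X_t$ and the path $\bY_{s,t}:=(Y_{s+r}-Y_s)_{0\leq r\leq t-s}$.

Under $\PP^{\theta,\nu_0^\theta}$, the blocks on $[jK,(j+1)K]$, $j\geq0$, form a stationary sequence. By \eqref{eq.ergodic} and the Markov property, its strong mixing coefficient at lag $l$ satisfies $\alpha_l\leq Ce^{-c(l-1)K}$. In particular, the sequence is ergodic. If $\xi_j$ is a fixed centered function of the $j$-th block, then Davydov's inequality \cite{Davydov}, $|\EE\,\xi_j\cdot\xi_{j+l}|\leq C\alpha_l^{1/2}\|\xi_0\|_4^2$, used for $l\geq2$, gives
\begin{align}
\EE^{\theta,\nu^\theta_0}\Big|\sum_{j=1}^n\xi_j\Big|^2\leq n\big(3\|\xi_0\|_2^2+Ce^{-cK}\|\xi_0\|_4^2\big),\quad K\geq1.\label{eq.var}
\end{align}

\medskip

We now construct the linear feedback coupling. Fix $\theta,\theta'\in\Theta$, $\lambda>0$, and a pair $(X_0,X_0')$ with marginals $\nu,\nu'$, independent of $(B,W)$. Let $(X,Y)$ solve \eqref{eq.X}--\eqref{eq.Y} with the parameter $\theta$, and set $X':=X+D$, where
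\begin{align}
dD_t=-\lambda D_t\,dt+\big(\sigma^{\theta'}(X_t+D_t)-\sigma^\theta(X_t)\big)\,dB_t,\quad D_0=X_0'-X_0.\label{eq.D}
\end{align}
Define
\begin{equation}\label{eq.R}
\begin{aligned}
&u_t:=\sigma^{\theta'}(X'_t)^{-1}\big(b^{\theta'}(X'_t)-b^\theta(X_t)+\lambda D_t\big),\qquad w_t:=h^{\theta'}(X'_t)-h^\theta(X_t),\\
&R:=\cE\Big(\int_0^\cdot u_t\cdot dB_t+\int_0^\cdot w_t\cdot dW_t\Big).
\end{aligned}
\end{equation}

\begin{lemma}\label{le:coupling}
For any $T>0$, we have $\EE[R_T\,|\,\cF^Y_T]\leq L^{\theta',\nu'}_T/L^{\theta,\nu}_T$ a.s.
\end{lemma}
\begin{proof}
The definitions are chosen so that
\begin{align*}
dX'_t=b^{\theta'}(X'_t)\,dt+\sigma^{\theta'}(X'_t)(dB_t-u_t\,dt),\qquad dY_t=h^{\theta'}(X'_t)\,dt+(dW_t-w_t\,dt).
\end{align*}
Let $\tau_n$ be the first time when $\int_0^t(|u_s|^2+|w_s|^2)ds$ reaches $n$. Under $R_{T\wedge\tau_n}\PP$, the pair $(B-\int_0^{\cdot\wedge\tau_n}u_s\,ds,\,W-\int_0^{\cdot\wedge\tau_n}w_s\,ds)$ is a Brownian motion on $[0,T]$, independent of $X_0'\sim\nu'$. By pathwise uniqueness, the solution of the $\theta'$-system started from $X_0'$ and driven by this pair coincides with $(X',Y)$ up to $T\wedge\tau_n$. Hence, for any $F\geq0$,
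\begin{align*}
\EE\big[R_T\bone_{\{\tau_n\geq T\}}F(Y_{[0,T]})\big]\leq\EE^{\theta',\nu'}F(Y_{[0,T]})=\EE\big[F(Y_{[0,T]})\,L^{\theta',\nu'}_T/L^{\theta,\nu}_T\big].
\end{align*}
Let $n\to\infty$.
\end{proof}

By Lemma \ref{le:coupling} and Jensen's inequality, every convex non-increasing $\varphi$ on $(0,\infty)$ satisfies
\begin{align}
\EE\,\varphi\big(L^{\theta',\nu'}_T/L^{\theta,\nu}_T\big)\leq\EE\,\varphi(R_T).\label{eq.Jensen}
\end{align}
We will also use the following fact several times. Let $dD_t=-\lambda D_t\,dt+\Sigma_t\,dB_t$ with $|\Sigma_t|\leq C(|D_t|+|\xi_t|)$, and let $k\geq2$. By It\^o's formula and Young's inequality, the drift of $|D|^k$ is at most $-(k\lambda-C)|D|^k+C|\xi|^k$. Therefore, if $\lambda$ is large enough, depending on $k$,
\begin{align}
\EE|D_t|^k\leq e^{-(t-s)}\,\EE|D_s|^k+C\sup_{r\in[s,t]}\EE|\xi_r|^k,\quad s\leq t.\label{eq.contract}
\end{align}
Once $\lambda$ is fixed, \eqref{eq.coef} gives $|u_t|+|w_t|\leq C(|D_t|+\varrho\,V(X_t))$ in the coupling \eqref{eq.D}--\eqref{eq.R}. By \eqref{eq.contract} and Lemma \ref{le:moments},
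\begin{align}
\EE\big(|D_t|^k+|u_t|^k+|w_t|^k\big)\leq C\big(e^{-t}\,\EE|D_0|^k+\varrho(\theta,\theta')^k\big).\label{eq.uw}
\end{align}

\begin{lemma}\label{le:distances}
For all $\theta,\theta'\in\Theta$, $T>0$, $k\geq2$, $A\in\cF^Y_\infty$ and any coupling $(X_0,X_0')$ of $\nu$ and $\nu'$,
\begin{align}
&\big\|\PP^{\theta,\nu}_{Y,T}-\PP^{\theta',\nu'}_{Y,T}\big\|^2_\TV\leq C\big(\EE|X_0-X_0'|^2+T\varrho(\theta,\theta')^2\big),\label{eq.TV}\\
&\int\big|(L^{\theta,\nu}_T)^{1/k}-(L^{\theta',\nu}_T)^{1/k}\big|^k\,d\WW_T\leq C\big(\sqrt T\varrho(\theta,\theta')\big)^k,\label{eq.Matusita}\\
&\PP^{\theta,\nu}(A)\leq C\,\PP^{\theta,\nu'}(A)^c.\label{eq.initial}
\end{align}
Moreover, $\PP^{\theta,\nu''}_Y\ll\PP^{\theta,\nu'}_Y$ for every initial law $\nu''$, sub-Gaussian or not.
\end{lemma}
\begin{proof}
With $\varphi=-\log$, inequality \eqref{eq.Jensen} bounds the relative entropy of the two laws in \eqref{eq.TV} by $\frac12\EE\int_0^T(|u_t|^2+|w_t|^2)dt$. Now \eqref{eq.TV} follows from \eqref{eq.uw} and Pinsker's inequality.

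The left side of \eqref{eq.Matusita} is at most $2$, so we may assume that $T\varrho^2\leq1$. With the convex non-increasing function $\varphi(r):=(1-r^{1/k})_+^k$, this left side equals
\begin{align*}
\EE^{\theta,\nu}\varphi\big(L^{\theta',\nu}_T/L_T^{\theta,\nu}\big)+\EE^{\theta',\nu}\varphi\big(L^{\theta,\nu}_T/L_T^{\theta',\nu}\big).
\end{align*}
Take $D_0=0$ and note that $\varphi(r)\leq|\log r|^k$. By \eqref{eq.Jensen}, the Burkholder--Davis--Gundy inequality and \eqref{eq.uw} with the exponent $2k$, the first term is at most $\EE|\log R_T|^k\leq C((T\varrho^2)^{k/2}+(T\varrho^2)^k)$. The second term is bounded by exchanging $\theta$ and $\theta'$.

For \eqref{eq.initial}, take $\theta'=\theta$ and independent $X_0,X_0'$ with values in $[0,1)^{q_0}\times\RR^{q-q_0}$, so that $\EE e^{c|D_0|^2}\leq C$. The diffusion coefficient in \eqref{eq.D} is now bounded by $C\min(1,|D|)$. Hence $d|D|^2\leq-(2\lambda-C)|D|^2dt+dN$, where $N$ is a local martingale with $d\langle N\rangle\leq C|D|^2dt$. For large $\lambda$, this gives
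\begin{align*}
\int_0^T|D_t|^2dt\leq|D_0|^2+\log\cE(N)_T.
\end{align*}
Thus, for small $\epsilon>0$, \eqref{eq.Jensen}, \eqref{eq.CS} and the conditional Jensen inequality yield
\begin{align*}
\EE^{\theta,\nu'}\big(L_T^{\theta,\nu}/L_T^{\theta,\nu'}\big)^{1+\epsilon}=\EE^{\theta,\nu}\big(L_T^{\theta,\nu'}/L_T^{\theta,\nu}\big)^{-\epsilon}\leq\EE R_T^{-\epsilon}\leq\big(\EE e^{C\epsilon\int_0^T|D_t|^2dt}\big)^{1/2}\leq\big(\EE e^{C\epsilon|D_0|^2}\big)^{1/2}\leq C.
\end{align*}
By H\"older's inequality, \eqref{eq.initial} holds on each $\cF^Y_T$ with $c=\epsilon/(1+\epsilon)$. The constants do not depend on $T$, so it extends to $\cF^Y_\infty$ by approximation. For the last claim, apply \eqref{eq.initial} with $\nu=\delta_x$ to a $\PP^{\theta,\nu'}$-null set, and integrate with respect to $\nu''(dx)$.
\end{proof}

\section{Proof of consistency}\label{se:consistency}

\subsection{Uniform robustness of the log-likelihood}

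In this subsection, we prove Proposition \ref{prop:robust}. The proof needs moments of high order of the Girsanov density, and for this we replace the linear feedback by a barrier.

Fix $y$ and $T$. Let $X$ solve \eqref{eq.X}, and write $(b,\sigma,h,\Phi,L)$ for the objects associated with $\theta$ and $(b',\sigma',h',L')$ for those associated with $\theta'$. Since $y=z^\eta+\eta^{-1}\int_0^\cdot z^\eta_s\,ds$, integration by parts in \eqref{eq.Phi} gives, for every $\eta$,
\begin{align}
\Phi=h(X_T)\cdot z^\eta_T-\int_0^Tz^\eta_t\cdot dh(X_t)+\frac1\eta\int_0^Th(X_t)\cdot z^\eta_t\,dt-\frac12\int_0^T|h(X_t)|^2dt.\label{eq.Phi.z}
\end{align}

{\it Step 1.} We start with a priori bounds. The semimartingale $h(X)$ has a bounded diffusion coefficient and a drift bounded by $CV(X)$. So \eqref{eq.Phi.z} with $\eta=1$ reads $\Phi=N_T+A-\frac12\int_0^T|h(X_t)|^2dt$, where $N$ is a martingale and
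\begin{align*}
\langle N\rangle_T\leq C\int_0^T|z_t^1|^2dt,\qquad|A|\leq CV(X_T)|z^1_T|+C\int_0^TV(X_t)|z^1_t|\,dt.
\end{align*}
Apply Young's inequality to $A$, with a small weight on $V^2$. Then \eqref{eq.CS}, \eqref{eq.mom2} and Jensen's inequality give
\begin{align}
\log\EE e^{2\Phi}\leq CQ^1_T,\qquad\log L\geq\EE\Phi\geq-CQ^1_T.\label{eq.apriori}
\end{align}
In particular, $0<L<\infty$. As $\Phi$ is continuous in $(T,y)$ in probability, the continuity of $L$ follows by uniform integrability.

\smallskip

{\it Step 2.} Let $\varrho(\theta,\theta')\leq\eta\leq1$. We construct a process that never moves further than $\eta$ from $X$. For $|x|<\eta$, set $\Psi(x):=-\log(1-|x|^2/\eta^2)$. Then
\begin{align*}
\nabla\Psi=\frac{2x}{\eta^2-|x|^2},\qquad\nabla^2\Psi=\frac{2\,\mathrm{Id}}{\eta^2-|x|^2}+\nabla\Psi\,\nabla\Psi^\top\leq\Big(2|\nabla\Psi|^2+\frac4{\eta^2}\Big)\mathrm{Id}.
\end{align*}
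Indeed, $2/(\eta^2-|x|^2)$ is at most $4/\eta^2$ if $|x|^2\leq\eta^2/2$, and at most $|\nabla\Psi|^2$ otherwise. By \eqref{eq.coef}, there is $C_1$ such that $|\sigma'(x')-\sigma(x)|\leq C_1\eta$ whenever $|x'-x|<\eta$. In place of \eqref{eq.D}, consider
\begin{align*}
dD_t=-g_t\,dt+\big(\sigma'(X_t+D_t)-\sigma(X_t)\big)dB_t,\qquad g_t:=2C_1^2\eta^2\,\nabla\Psi(D_t),\qquad D_0=0.
\end{align*}
The coefficients are locally Lipschitz in the open ball, so there is a unique solution until $|D|$ reaches $\eta$. Before that time, It\^o's formula gives
\begin{align*}
d\Psi(D_t)\leq\big(-C_1^2\eta^2|\nabla\Psi(D_t)|^2+2C_1^2\big)dt+dN_t,\qquad d\langle N\rangle_t\leq C_1^2\eta^2|\nabla\Psi(D_t)|^2dt,
\end{align*}
with a new local martingale $N$. Consequently,
\begin{align*}
\Psi(D_t)+\frac1{8C_1^2\eta^2}\int_0^t|g_s|^2ds\leq2C_1^2t+\log\cE(N)_t.
\end{align*}
Since $\cE(N)$ is a.s.\ bounded, $|D|$ never reaches $\eta$. Moreover,
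\begin{align}
\EE\exp\Big(\frac c{\eta^2}\int_0^T|g_t|^2dt\Big)\leq e^{CT}.\label{eq.barrier}
\end{align}

\smallskip

{\it Step 3.} Set $X':=X+D$, $u:=\sigma'(X')^{-1}(b'(X')-b(X)+g)$ and $R:=\cE(\int u\cdot dB)$. We have $|u|\leq C(\eta V(X)+|g|)$. For small $\eta$, Novikov's condition therefore holds by \eqref{eq.mom2} and \eqref{eq.barrier}. As $dX'=b'(X')dt+\sigma'(X')(dB-u\,dt)$, the process $X'$ is a $\theta'$-signal with the initial law $\nu$ under $R_T\PP$. Hence
\begin{align*}
L'=\EE e^{\Phi+\Xi},\qquad\Xi:=\log R_T+\Phi^{\theta'}_T(X',y)-\Phi.
\end{align*}
The process $H:=h'(X')-h(X)$ satisfies $|H|\leq C\eta V(X)$. Under $\PP$, it has a bounded diffusion coefficient and a drift bounded by $C(V(X)+|g|)$. Write $z:=z^\eta$ and subtract \eqref{eq.Phi.z} from its analogue for $(\theta',X')$. We get $\Xi\leq\int_0^T\alpha_t\cdot dB_t+A$, where now
\begin{align*}
&|\alpha_t|\leq C\big(\eta V(X_t)+|g_t|+|z_t|\big),\\
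&A:=C\eta V(X_T)|z_T|+C\int_0^T\Big(|z_t|\big(V(X_t)+|g_t|\big)+\eta V^2(X_t)\Big)dt.
\end{align*}
Let $r:=\epsilon/\sqrt\eta$, with $\epsilon\in(0,1]$. By Young's inequality,
\begin{align*}
8r^2\int_0^T|\alpha_t|^2dt+4rA\leq C\epsilon\Big(V^2(X_T)+\int_0^TV^2(X_t)\,dt+\frac1{\eta^2}\int_0^T|g_t|^2dt+Q^\eta_T\Big).
\end{align*}
By \eqref{eq.CS}, \eqref{eq.mom2}, \eqref{eq.barrier} and the Cauchy--Schwarz inequality, we can fix a small $\epsilon$, independent of $\eta$, such that
\begin{align}
\log\EE e^{2r\Xi}\leq CQ^\eta_T.\label{eq.Xi}
\end{align}
Take $\eta_0$ so small that $r\geq2$ for $\eta\leq\eta_0$. H\"older's inequality gives
\begin{align*}
L'=\EE\big[e^{(1-1/r)\Phi}\,e^{\Phi/r}\,e^\Xi\big]\leq L^{1-1/r}\big(\EE e^{2\Phi}\big)^{1/(2r)}\big(\EE e^{2r\Xi}\big)^{1/(2r)}.
\end{align*}
Together with \eqref{eq.apriori} and \eqref{eq.Xi}, this shows that $\log L'-\log L\leq C(Q^1_T+Q^\eta_T)/r$. Exchanging $\theta$ and $\theta'$ completes the proof of Proposition \ref{prop:robust}. \qed

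\begin{lemma}\label{le:Q}
For all $\eta\in(0,1]$ and $s\geq1$, we have $\PP^{\theta,\nu}\big(\sup_{t\leq s}Q^\eta_t(Y)\geq Cs\big)\leq Ce^{-s}$.
\end{lemma}
\begin{proof}
For $y=Y$, the process $z=z^\eta$ solves $dz=(h^\theta(X)-z/\eta)\,dt+dW$, $z_0=0$. It\^o's formula and the bound $2z\cdot h^\theta\leq|z|^2/2+2|h^\theta|^2$ give
\begin{align*}
|z_t|^2+\frac1\eta\int_0^t|z_r|^2dr\leq2\int_0^t|h^\theta(X_r)|^2dr+mt+4\log\cE\Big(\frac12\int_0^\cdot z_r\cdot dW_r\Big)_t.
\end{align*}
The probability that the last term ever exceeds $4s$ is at most $e^{-s}$. The first term on the right is controlled by \eqref{eq.mom2} and Markov's inequality.
\end{proof}

\subsection{Exponential separation of the observation laws}

The next lemma rests on a Hoeffding-type inequality, obtained from the Poisson equation as in \cite{GO} (see also \cite{DMOvH}). We give the proof because we need the constants to be independent of $K$ and $\theta$.

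\begin{lemma}\label{le:affinity}
For all $\theta,\theta'\in\Theta$, $K\geq1$ and $T>0$,
\begin{align*}
\int\big(L^{\theta,\nu}_TL^{\theta',\nu}_T\big)^{1/2}d\WW_T\leq C\exp\big(-c\,d_K(\theta,\theta')^2\,T/K\big).
\end{align*}
\end{lemma}
\begin{proof}
Put $\varepsilon:=d_K(\theta,\theta')$ and $n:=\lfloor T/K\rfloor$. We may assume that $\varepsilon>0$ and $n\geq1$. Choose an indicator function $F$ of $Y_{[0,K]}$ whose stationary means $\bar F^\theta$ and $\bar F^{\theta'}$ differ by $\varepsilon$, and write $F_j:=F(\bY_{jK,(j+1)K})$.

The function $f(x):=\EE^{\theta,\delta_x}F-\bar F^\theta$ is bounded by $1$ and has zero mean under $\nu^\theta_0$. By \eqref{eq.ergodic}, $\hat f:=\sum_{j\geq0}P^\theta_{jK}f$ satisfies $|\hat f|\leq CV$ and $\hat f-P^\theta_K\hat f=f$. Hence
\begin{align*}
\xi_j:=F_j-\bar F^\theta+\hat f(X_{(j+1)K})-\hat f(X_{jK})
\end{align*}
satisfies $\EE^{\theta,\nu}[\xi_j\,|\,\cF_{jK}]=0$, where $(\cF_t)$ is the filtration of $(X,Y)$. Also, $\xi_j^2\leq C(V^2(X_{jK})+V^2(X_{(j+1)K}))$. Using \eqref{eq.mom1} with $\epsilon$ a small multiple of $V^{-2}(X_{jK})$, we get
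\begin{align*}
\EE^{\theta,\nu}\big[\exp\big(c\,\xi_j^2/V^2(X_{jK})\big)\,\big|\,\cF_{jK}\big]\leq2.
\end{align*}
By the usual bound for centered sub-Gaussian variables, $\EE^{\theta,\nu}[e^{s\xi_j}|\cF_{jK}]\leq\exp(C_2s^2V^2(X_{jK}))$ for all $s\in\RR$. Thus $\exp\sum_{j<n}(2s\xi_j-4C_2s^2V^2(X_{jK}))$ has mean at most one. For $|s|\leq c$, the Cauchy--Schwarz inequality and \eqref{eq.mom3} now give
\begin{align*}
\EE^{\theta,\nu}e^{s\sum_{j<n}\xi_j}\leq\Big(\EE^{\theta,\nu}e^{4C_2s^2\sum_{j<n}V^2(X_{jK})}\Big)^{1/2}\leq Ce^{Cs^2n}.
\end{align*}
Taking $|s|$ to be a small multiple of $\varepsilon$, we see that $|\sum_{j<n}\xi_j|\geq\varepsilon n/4$ has probability at most $Ce^{-c\varepsilon^2n}$. By \eqref{eq.mom1}, so does $|\hat f(X_0)|+|\hat f(X_{nK})|\geq\varepsilon n/4$. Therefore, the event
\begin{align*}
A^\theta:=\Big\{\Big|\frac1n\sum_{j<n}F_j-\bar F^\theta\Big|\geq\frac\varepsilon2\Big\}
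\end{align*}
satisfies $\PP^{\theta,\nu}(A^\theta)\leq Ce^{-c\varepsilon^2n}$, and the same holds with $\theta'$ in place of $\theta$. The events $A^\theta$ and $A^{\theta'}$ cover the whole space. So the integral in the lemma is at most $\PP^{\theta,\nu}(A^\theta)^{1/2}+\PP^{\theta',\nu}(A^{\theta'})^{1/2}$, and it remains to note that $n\geq T/(2K)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and of its corollaries}

Set $\gamma:=\varepsilon^2/K\leq1$. We may assume that $\gamma T\geq1$, as the bound is trivial otherwise. We first work under $\PP^{\theta,\nu}$.

Let $\eta:=c_2\gamma^2$, where $c_2\leq\eta_0$ is chosen below. In the set $\Theta':=\{\theta':d_K(\theta',\theta)\geq\varepsilon\}$, choose at most $\cN(\eta/2)$ points $\theta_i$ such that every $\theta'\in\Theta'$ satisfies $\varrho(\theta',\theta_i)\leq\eta$ for some $i$. Each process $(L^{\theta_i,\nu}_t/L^{\theta,\nu}_t)^{1/2}$ is a continuous positive supermartingale. By Lemma \ref{le:affinity}, its mean at time $s$ is at most $Ce^{-c_1\gamma s}$, for some $c_1\in(0,1]$. For $s\geq1$, consider the event
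\begin{align*}
A_s:=\Big\{\max_i\sup_{t\geq s}\log\frac{L^{\theta_i,\nu}_t}{L^{\theta,\nu}_t}\leq-c_1\gamma s\Big\}\cap\Big\{\sup_{t\leq2s}\big(Q^1_t(Y)+Q^\eta_t(Y)\big)\leq Cs\Big\}.
\end{align*}
The maximal inequality for supermartingales and Lemma \ref{le:Q} give $\PP^{\theta,\nu}(A_s^c)\leq C\cN(\eta/2)e^{-c_1\gamma s/2}$. On $A_s$, Proposition \ref{prop:robust} yields
\begin{align*}
\sup_{\theta'\in\Theta'}\log\frac{L_t^{\theta',\nu}}{L_t^{\theta,\nu}}\leq-c_1\gamma s+C\sqrt{c_2}\,\gamma s<0,\quad t\in[s,2s],
\end{align*}
provided $c_2$ is small enough. Hence, outside $A:=\bigcup_{k\geq0}A^c_{2^kT}$, no point of $\Theta'$ maximizes the likelihood at any time $t\geq T$. Since $\gamma T\geq1$, summing over $k$ gives $\PP^{\theta,\nu}(A)\leq C\cN(\eta/2)e^{-c\gamma T}$. By \eqref{eq.initial}, and because $\cN\geq1$, the same bound holds under $\PP^{\theta,\nu'}$, with other constants. This proves Theorem \ref{thm:main}. \qed

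\begin{proof}[Proof of Corollary \ref{cor:consistency}]
Start two models from $x=0$ and compare the laws of $\bY_{s,s+K}$. By \eqref{eq.ergodic} and \eqref{eq.TV},
\begin{align*}
d_K(\theta',\theta'')\leq Ce^{-cs}+C\sqrt{s+K}\,\varrho(\theta',\theta''),\quad s>0.
\end{align*}
So $d_K$ is continuous. The open sets $\{\theta':d_K(\theta',\theta)>1/K\}$, $K\in\NN$, increase to the complement of $\overline\Theta(\theta)$. One of them contains the compact set $\{\theta':\bar d(\theta',\overline\Theta(\theta))\geq\varepsilon\}$, and Theorem \ref{thm:main} gives the exponential bound. Letting $T\to\infty$, we get the a.s.\ convergence. It extends to all $\nu'$ by the last claim of Lemma \ref{le:distances}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rates}]
In case (a), the coefficients are uniformly bounded and uniformly Lipschitz on the unit cube. So $\log\cN(\eta)\leq C\eta^{-q}$ for $\eta\leq1$, by the Kolmogorov--Tikhomirov bound \cite[Theorem 2.7.1]{vdVW}. In case (b), $\cN(\eta)\leq C\eta^{-p}$. Apply Theorem \ref{thm:main} with $\varepsilon=\kappa T^{-1/(4q+2)}$ and $\varepsilon=\kappa\sqrt{\log T/T}$, respectively. For large $\kappa$, the resulting bounds are summable over large integers $T$. The Borel--Cantelli lemma and the last claim of Lemma \ref{le:distances} finish the proof.
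\end{proof}

\section{Proof of asymptotic normality}\label{se:normality}

In this section Assumption \ref{ass:diff} holds as well, and the constants may depend on the model and on $\theta_0$. We drop the superscript $\theta_0$ and write $\mu:=\nu_0^{\theta_0}$, $\PP^\nu:=\PP^{\theta_0,\nu}$ and $\bar\PP:=\PP^\mu$. The norms $\|\cdot\|_k$ are those of $L^k(\bar\PP)$. Note that $\varrho(\theta,\theta')\leq C|\theta-\theta'|$ near $\theta_0$. We fix $\lambda$ so large that \eqref{eq.contract} holds with $k=2,4$ for all the equations below.

\subsection{Linearization of the coupling}

For $s\geq0$, define the $\RR^{q\times p}$-valued process $(G^s_t)_{t\geq s}$ by $G^s_s=0$ and
\begin{align*}
d(G^s_t\vartheta)=-\lambda G^s_t\vartheta\,dt+\big(\pa_\theta\sigma(X_t)[\vartheta]+\pa_x\sigma(X_t)[G^s_t\vartheta]\big)dB_t,\quad\vartheta\in\RR^p,
\end{align*}
where the brackets indicate the direction of differentiation. Set
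\begin{align*}
&\alpha^s_t:=\sigma(X_t)^{-1}\big(\pa_\theta b(X_t)+(\pa_xb(X_t)+\lambda)G^s_t\big),\qquad\beta^s_t:=\pa_\theta h(X_t)+\pa_xh(X_t)G^s_t,\\
&M_{s,t}:=\int_s^t(\alpha^s_r)^\top dB_r+\int_s^t(\beta^s_r)^\top dW_r,\qquad M_t:=M_{0,t},\qquad\Delta_T:=\frac1{\sqrt T}\,\bar\EE[M_T\,|\,\cF^Y_T].
\end{align*}
We regard $\Delta_T$ as a fixed function of $Y_{[0,T]}$. The variable $M_{s,t}$ is a function of the block on $[s,t]$. By \eqref{eq.contract}, $\EE^\nu|G^s_t|^4\leq C$ and $\EE^\nu|G^0_t-G^s_t|^2\leq Ce^{-(t-s)}$. Hence $\alpha^s_t$ and $\beta^s_t$ have bounded fourth moments, and
\begin{align}
\EE^\nu|M_{s,t}|^4\leq C(t-s)^2,\qquad\EE^\nu|M_t-M_s-M_{s,t}|^2\leq C.\label{eq.M}
\end{align}

\begin{lemma}\label{le:linear}
Consider the coupling \eqref{eq.D}--\eqref{eq.R} with $\theta=\theta_0$, $\theta'=\theta_0+\vartheta$ and $X_0'=X_0\sim\nu$. Then
\begin{align*}
\sup_{t\geq0}\EE^\nu\big(|u_t-\alpha^0_t\vartheta|^2+|w_t-\beta^0_t\vartheta|^2\big)=o(|\vartheta|^2),\quad\vartheta\to0.
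\end{align*}
\end{lemma}
\begin{proof}
For $f\in\{b,\sigma,h\}$, let
\begin{align*}
\rho^f_t:=f^{\theta_0+\vartheta}(X_t+D_t)-f(X_t)-\pa_\theta f(X_t)[\vartheta]-\pa_xf(X_t)[D_t].
\end{align*}
We have $|\rho^f_t|\leq C(|\vartheta|V(X_t)+|D_t|)$. By \eqref{eq.uw}, both $D_t/|\vartheta|$ and $\rho^f_t/|\vartheta|$ are bounded in $L^4$, uniformly in $t$ and $\vartheta$. The laws of $X_t$ on $\sX$ are tight, and the derivatives of $f$ are uniformly continuous on compact sets. So $\rho^f_t/|\vartheta|\to0$ in probability, uniformly in $t$, and therefore $\sup_t\EE^\nu|\rho^f_t|^2=o(|\vartheta|^2)$.

The difference $\tilde D:=D-G^0\vartheta$ starts at zero and solves $d\tilde D=-\lambda\tilde D\,dt+(\pa_x\sigma(X)[\tilde D]+\rho^\sigma)\,dB$. By \eqref{eq.contract}, $\sup_t\EE^\nu|\tilde D_t|^2=o(|\vartheta|^2)$. Finally, $w-\beta^0\vartheta=\rho^h+\pa_xh(X)\tilde D$ and
\begin{align*}
u-\alpha^0\vartheta=\sigma^{\theta'}(X')^{-1}\big(\rho^b+(\pa_xb(X)+\lambda)\tilde D\big)+\big(\sigma^{\theta'}(X')^{-1}\sigma(X)-\mathrm{Id}\big)\alpha^0\vartheta.
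\end{align*}
The last term is bounded by $C(|\vartheta|+|D|)|\alpha^0||\vartheta|$, which is $O(|\vartheta|^2)$ in $L^2$.
\end{proof}

\subsection{Removing the endpoints of the signal}

Let $\zeta_{s,t}:=(X_s,\bY_{s,t},X_t)$, where the signal is projected on $\sX$. Consider a partition $0=t_0<\cdots<t_n$. By the Markov property, the joint law of the blocks on $[t_j,t_{j+1}]$ is a product of kernels that are linked only through the variables $X_{t_j}$. Disintegrating the $j$-th kernel with respect to $\zeta_{t_j,t_{j+1}}$, we obtain the following property.
\begin{itemize}
\item[(CI)] Given all the variables $\zeta_{t_j,t_{j+1}}$, the blocks are independent, and the conditional law of the $j$-th block depends only on $\zeta_{t_j,t_{j+1}}$.
\end{itemize}
For $K\in\NN$, define the functions $\phi_K$ and $\chi_K$ by
\begin{align*}
\phi_K(\zeta_{0,K}):=K^{-1/2}\,\bar\EE[M_K\,|\,\zeta_{0,K}],\qquad\chi_K(\bY_{0,K}):=K^{-1/2}\,\bar\EE[M_K\,|\,\bY_{0,K}].
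\end{align*}
By \eqref{eq.M}, both are bounded in $L^4(\bar\PP)$, uniformly in $K$. The next lemma takes the place of filter stability.

\begin{lemma}\label{le:endpoints}
$\liminf_{K\to\infty}\|\phi_K(\zeta_{0,K})-\chi_K(\bY_{0,K})\|_2=0$.
\end{lemma}
\begin{proof}
{\it Step 1.} We show that, along a subsequence, it makes little difference to move both endpoints outwards by one unit of time. Let
\begin{align*}
U_K:=\phi_K(\zeta_{1,K+1}),\qquad U'_K:=\phi_{K+2}(\zeta_{0,K+2}),\qquad\hat U_K:=\bar\EE[U_K\,|\,\zeta_{0,K+2}],
\end{align*}
and $\kappa_K:=\|\phi_K(\zeta_{0,K})\|_2^2\leq C$. By stationarity and (CI),
\begin{align*}
U_K=K^{-1/2}\,\bar\EE[M_{1,K+1}\,|\,\zeta_{0,1},\zeta_{1,K+1},\zeta_{K+1,K+2}],
\end{align*}
and hence $\hat U_K=K^{-1/2}\,\bar\EE[M_{1,K+1}\,|\,\zeta_{0,K+2}]$. By \eqref{eq.M}, $\|M_{K+2}-M_{1,K+1}\|_2\leq C$, so $\|\hat U_K-U'_K\|_2\leq CK^{-1/2}$. Since $\|U_K-\hat U_K\|_2^2=\kappa_K-\|\hat U_K\|^2_2$, it follows that
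\begin{align*}
\|U_K-U'_K\|_2^2\leq2(\kappa_K-\kappa_{K+2})+CK^{-1/2}.
\end{align*}
The sum of the right side over $K\leq n$ is $O(\sqrt n)$. Thus $\|U_K-U'_K\|_2\to0$ along a subsequence, to which we restrict $K$ from now on.

\smallskip

{\it Step 2.} We make the outer variables independent of the inner ones. By Lemma \ref{le:ergodic}, the law of $(X_0,X_1)$ is equivalent to $\mu\otimes\mu$. Given $X$, the law of $\bY_{0,1}$ is equivalent to $\WW_1$. So $\zeta_{0,1}$ has an a.e.\ positive density $\psi$ with respect to $\Pi:=\mu\otimes\WW_1\otimes\mu$. Let
\begin{align*}
O:=(X_0,\bY_{0,1},\bY_{K+1,K+2},X_{K+2}).
\end{align*}
Let $\QQ_K$ be the law of $(O,\zeta_{1,K+1})$ under which $O\sim\mu\otimes\WW_1\otimes\WW_1\otimes\mu$, the variable $\zeta_{1,K+1}$ is distributed as under $\bar\PP$, and the two are independent. By the Markov property, the $\bar\PP$-law of $(O,\zeta_{1,K+1})$ has the density $\psi(\zeta_{0,1})\,\psi(\zeta_{K+1,K+2})$ with respect to $\QQ_K$. Under $\QQ_K$, each of $\zeta_{0,1}$ and $\zeta_{K+1,K+2}$ has the law $\Pi$. Hence, for every $\delta>0$,
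\begin{align*}
\EE^{\QQ_K}\big[1\wedge|U_K-U_K'|\big]\leq2\,\Pi(\psi<\delta)+\delta^{-2}\,\bar\EE|U_K-U_K'|.
\end{align*}
Letting $K\to\infty$ and then $\delta\downarrow0$, we see that the left side tends to zero.

Now, $U_K$ is a function of $\zeta_{1,K+1}$, while $U'_K$ is a function of $(O,\bY_{1,K+1})$. By Fubini's theorem, we can freeze the value of $O$ in $U_K'$ and obtain functions $\tilde U_K$ of $\bY_{1,K+1}$ alone such that $\bar\EE[1\wedge|U_K-\tilde U_K|]\to0$. Let $\mathrm{pr}_\ell$ be the projection on the ball of radius $\ell$ in $\RR^p$. As conditional expectation is the best approximation in $L^2$,
\begin{align*}
\|U_K-\chi_K(\bY_{1,K+1})\|_2\leq\|U_K-\mathrm{pr}_\ell\,U_K\|_2+\|\mathrm{pr}_\ell\,U_K-\mathrm{pr}_\ell\,\tilde U_K\|_2\leq\frac{\|U_K\|_4^2}\ell+o(1).
\end{align*}
It remains to let $\ell\to\infty$ and to use stationarity.
\end{proof}

\subsection{A conditional central limit theorem}

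\begin{proposition}\label{prop:CCLT}
There exist matrices $0\leq\cI\leq\cJ$ such that $\bar\EE[\Delta_T\Delta_T^\top]\to\cI$ and, for every sub-Gaussian $\nu$, the following hold under $\PP^\nu$ as $T\to\infty$.
\begin{enumerate}
\item[(a)] $\langle M\rangle_T/T\to\cJ$ in probability.
\item[(b)] $\Delta_T\Rightarrow\mathrm N(0,\cI)$.
\item[(c)] Let $\Gamma_T:=M_T/\sqrt T-\Delta_T$ and $\Gamma\sim\mathrm N(0,\cJ-\cI)$. Then $\EE^\nu[f(\Gamma_T)\,|\,\cF^Y_T]\to\EE f(\Gamma)$ in $L^1$, for every bounded continuous $f$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\cI_K\leq\cJ_K$ be the covariance matrices of $\phi_K(\zeta_{0,K})$ and of $M_K/\sqrt K$ under $\bar\PP$. They are bounded. By Lemma \ref{le:endpoints}, there is an infinite set $\cK\subset\NN$ along which $\|\phi_K-\chi_K\|_2\to0$, and along which $\cI_K$ and $\cJ_K$ converge to some limits $\cI$ and $\cJ$.

For $K\in\cK$, put $n:=\lfloor T/K\rfloor$ and
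\begin{align*}
M^{(j)}:=M_{jK,(j+1)K},\qquad S_j:=\sqrt K\phi_K(\zeta_{jK,(j+1)K}),\qquad\tilde S_j:=\sqrt K\chi_K(\bY_{jK,(j+1)K}).
\end{align*}
All sums below run over $1\leq j\leq n-1$. Let $\cG_T$ be generated by $\cF^Y_T$ and by the projections of $X_0,X_K,\ldots,X_{nK},X_T$. By (CI), $\bar\EE[M^{(j)}|\cG_T]=S_j$.

Two facts let us pass from $\bar\PP$ to $\PP^\nu$. First, $\PP^\nu\ll\bar\PP$ on $\cF^Y_\infty$, by Lemma \ref{le:distances}. Second, $\PP^\nu\ll\bar\PP$ on the sigma-algebra $\mathcal H$ generated by all the blocks after time $1$, by Lemma \ref{le:ergodic}. The blocks with $j\geq1$ are $\mathcal H$-measurable for every $K$, and their conditional laws in (CI) are the same under the two measures.

\smallskip

{\it Step 1.} Call a family $\xi_{K,T}$ \emph{negligible} if $\lim_{K\in\cK}\limsup_{T\to\infty}\EE^\nu[1\wedge|\xi_{K,T}|]=0$. We claim that
\begin{align}
\frac{M_T-\sum M^{(j)}}{\sqrt T},\qquad\frac{\langle M\rangle_T-\sum\langle M^{(j)}\rangle}T,\qquad\frac{\sum(S_j-\tilde S_j)}{\sqrt T},\qquad\Delta_T-\frac{\sum\tilde S_j}{\sqrt T}\label{eq.negligible}
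\end{align}
are negligible, where $\langle M^{(j)}\rangle$ is the quadratic variation of $M_{jK,\cdot}$ over the $j$-th block.

By \eqref{eq.M} and the orthogonality of martingale increments, $\EE^\nu|M_T-\sum M^{(j)}|^2\leq C(K+T/K)$, and this includes the case $\nu=\mu$. By the It\^o isometry and the Cauchy--Schwarz inequality, it follows that $\EE^\nu|\langle M\rangle_T-\sum\langle M^{(j)}\rangle|\leq C\sqrt{T(K+T/K)}$. This settles the first two families. Next, \eqref{eq.var} gives
\begin{align*}
\frac1T\,\Big\|\sum(S_j-\tilde S_j)\Big\|_2^2\leq3\|\phi_K-\chi_K\|_2^2+Ce^{-cK}.
\end{align*}
Since $\tilde S_j$ is $\cF^Y_T$-measurable and $\cF^Y_T\subset\cG_T$, we also have
\begin{align*}
\sqrt T\Delta_T-\sum\tilde S_j=\bar\EE\Big[M_T-\sum M^{(j)}+\sum(S_j-\tilde S_j)\,\Big|\,\cF^Y_T\Big].
\end{align*}
So the last two families in \eqref{eq.negligible} tend to zero in $L^2(\bar\PP)$, as $T\to\infty$ and then $K\to\infty$ in $\cK$. The third one is $\mathcal H$-measurable and the fourth one is $\cF^Y_\infty$-measurable. By absolute continuity, both are negligible.

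\smallskip

{\it Step 2.} Fix $K$. By the ergodic theorem, $T^{-1}\sum\langle M^{(j)}\rangle\to\cJ_K$ a.s.\ under $\bar\PP$, and hence under $\PP^\nu$. With Step 1, this proves (a).

We have $\bar\EE[S_j|X_{jK}]=\bar\EE[M^{(j)}|X_{jK}]=0$. Thus, under $\bar\PP$, $(S_j)$ is a stationary ergodic sequence of martingale differences with covariance $K\cI_K$. The central limit theorem for such sequences \cite{Billingsley} gives $T^{-1/2}\sum S_j\Rightarrow\mathrm N(0,\cI_K)$. The same holds under $\PP^\nu$: finitely many terms do not affect the limit, and the laws of $(S_j)_{j\geq l}$ under the two measures are within $Ce^{-cl}$ in total variation, by \eqref{eq.ergodic}. As $\Delta_T-T^{-1/2}\sum S_j$ is negligible, (b) follows. The $L^2(\bar\PP)$ bounds of Step 1 and the orthogonality of the $S_j$ also show that $\bar\EE[\Delta_T\Delta_T^\top]\to\cI$.

\smallskip

{\it Step 3.} Given $\cG_T$, the variables $N_j:=M^{(j)}-S_j$ are independent and centered, by (CI). Their conditional moments are fixed functions of $\zeta_{jK,(j+1)K}$. By the ergodic theorem, a.s.\ under $\bar\PP$ and hence under $\PP^\nu$,
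\begin{align*}
\frac1T\sum\EE[N_jN_j^\top|\cG_T]\to\cJ_K-\cI_K,\qquad\frac1{T^2}\sum\EE\big[|N_j|^4\,\big|\,\cG_T\big]\to0.
\end{align*}
Lyapunov's central limit theorem, applied conditionally, gives
\begin{align*}
\EE^\nu\Big[\exp\Big(iv\cdot T^{-1/2}\sum N_j\Big)\,\Big|\,\cG_T\Big]\to e^{-v^\top(\cJ_K-\cI_K)v/2},\quad v\in\RR^p,
\end{align*}
a.s.\ and in $L^1$. The convergence in $L^1$ is preserved when we condition on $\cF^Y_T$. By Step 1, $\Gamma_T-T^{-1/2}\sum N_j$ is negligible, so (c) holds for $f(x)=e^{iv\cdot x}$. In particular, $\Gamma_T\Rightarrow\Gamma$. The general case follows from this tightness, since a bounded continuous $f$ is a locally uniform limit of uniformly bounded trigonometric polynomials.
\end{proof}

\subsection{Local asymptotic normality}

We now prove Theorem \ref{thm:LAN}. We work under $\PP^\nu$ and set
\begin{align*}
Z_T(v):=L_T^{\theta_0+v/\sqrt T,\nu}/L_T^{\theta_0,\nu},\qquad\bar Z_T(v):=\exp\big(v\cdot\Delta_T-\tfrac12v^\top\cI v\big).
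\end{align*}
For brevity, write $Z_T:=Z_T(v_T)$ and $\bar Z_T:=\bar Z_T(v)$. Consider the coupling of Lemma \ref{le:linear} with $\vartheta=v_T/\sqrt T$. That lemma, the It\^o isometry and Proposition \ref{prop:CCLT}(a) give
\begin{align*}
\log R_T=v\cdot\Delta_T-\tfrac12v^\top\cJ v+v\cdot\Gamma_T+\epsilon_T,
\end{align*}
where $\epsilon_T\to0$ in probability. By Lemma \ref{le:coupling}, for any $\ell>0$,
\begin{align*}
Z_T\geq\exp\big(v\cdot\Delta_T-\tfrac12v^\top\cJ v\big)\,\EE^\nu\big[\ell\wedge e^{v\cdot\Gamma_T+\epsilon_T}\,\big|\,\cF^Y_T\big].
\end{align*}
The function $x\mapsto\ell\wedge e^x$ is bounded and Lipschitz. By Proposition \ref{prop:CCLT}(c), the conditional expectation tends to $\EE[\ell\wedge e^{v\cdot\Gamma}]$, and this number increases to $e^{v^\top(\cJ-\cI)v/2}$ as $\ell\to\infty$. Since $\Delta_T$ is tight, we conclude that $(\bar Z_T-Z_T)^+\to0$ in probability.

For the opposite bound we use that $\EE^\nu Z_T=1$. By Proposition \ref{prop:CCLT}(b), $\bar Z_T$ converges in law to a positive variable $\bar Z$ with $\EE\bar Z=1$. Hence
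\begin{align*}
\EE^\nu(Z_T-\bar Z_T)^+\leq\EE^\nu(Z_T-\ell\wedge\bar Z_T)^+=1-\EE^\nu[\ell\wedge\bar Z_T]+\EE^\nu(\ell\wedge\bar Z_T-Z_T)^+\to1-\EE[\ell\wedge\bar Z],
\end{align*}
and the limit vanishes as $\ell\to\infty$. Thus $Z_T-\bar Z_T\to0$ in probability. As $\log\bar Z_T$ is tight, this is the expansion stated in the theorem.

It remains to identify $\sqrt T\Delta_T$ as the score. Fix $T$ and take $\nu=\mu$. By Lemma \ref{le:linear}, $\log R_T=\vartheta\cdot M_T+o(|\vartheta|)$ in $L^1$, as $\vartheta\to0$. By Lemma \ref{le:coupling} and the inequality $R_T\geq1+\log R_T$, the variable
\begin{align*}
L_T^{\theta_0+\vartheta,\mu}/L_T^{\theta_0,\mu}-1-\bar\EE[\log R_T\,|\,\cF^Y_T]
\end{align*}
is non-negative. Its mean is $-\bar\EE\log R_T=o(|\vartheta|)$. Therefore, $L_T^{\theta_0+\vartheta,\mu}/L_T^{\theta_0,\mu}=1+\vartheta\cdot\sqrt T\Delta_T+o(|\vartheta|)$ in $L^1$. This completes the proof of Theorem \ref{thm:LAN}. \qed

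\subsection{Limiting distribution of MLE}

In Theorem \ref{thm:LAN} the initial law is fixed, whereas in $d_K$ it varies with the parameter. The following observation connects the two:
\begin{align}
\lim_{\theta\to\theta_0}\ \sup_{K\geq1}\big\|\PP^{\theta,\nu^\theta_0}_{Y,K}-\PP^{\theta,\mu}_{Y,K}\big\|_\TV=0.\label{eq.stationary}
\end{align}
To prove it, run \eqref{eq.X} with the parameters $\theta$ and $\theta_0$, from the same $X_0\sim\mu$ and with the same $B$. At time $s$, this couples $\mu P^\theta_s$ and $\mu$ with a mean square distance at most $C_s|\theta-\theta_0|^2$, by Gronwall's lemma. By \eqref{eq.TV}, applied with both parameters equal to $\theta$, and by \eqref{eq.ergodic}, the supremum in \eqref{eq.stationary} is at most $C_s|\theta-\theta_0|+Ce^{-cs}$. Let $\theta\to\theta_0$ and then $s\to\infty$.

\begin{lemma}\label{le:local}
If $\cI$ is invertible, there exists $\delta>0$ such that $\EE^\nu Z_T(v)^{1/2}\leq Ce^{-c|v|^2}$ for all $T>0$ and $|v|\leq2\delta\sqrt T$.
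\end{lemma}
\begin{proof}
For $\theta\neq\theta_0$ close to $\theta_0$, put $K(\theta):=|\theta-\theta_0|^{-2}$. We claim that $\liminf_{\theta\to\theta_0}d_{K(\theta)}(\theta,\theta_0)>0$. Otherwise, there is a sequence $\theta_n\to\theta_0$, with $K_n:=K(\theta_n)$, such that $d_{K_n}(\theta_n,\theta_0)\to0$ and $\sqrt{K_n}(\theta_n-\theta_0)$ tends to a unit vector $v$. By \eqref{eq.stationary}, $L_{K_n}^{\theta_n,\mu}/L_{K_n}^{\theta_0,\mu}\to1$ in $L^1(\bar\PP)$. This contradicts Theorem \ref{thm:LAN}, because $v^\top\cI v>0$. Now apply Lemma \ref{le:affinity} to the pair $(\theta_0,\theta)$, where $\theta=\theta_0+v/\sqrt T$, with $K=K(\theta)=T/|v|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CLT}]
Set $\hat v_T:=\sqrt T(\hat\theta^\nu_T-\theta_0)$, so that $Z_T(\hat v_T)\geq1$. Take $\delta$ from Lemma \ref{le:local}, so small that $2\delta$ is less than the radius of the ball in Assumption \ref{ass:diff}. As $\Theta$ is bounded, we may assume that $\delta\sqrt T\geq\sqrt p$. We work under $\PP^\nu$ until the last paragraph of the proof.

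Let $k:=4p$. By \eqref{eq.Matusita},
\begin{align*}
\EE^\nu\big|Z_T(v)^{1/k}-Z_T(v')^{1/k}\big|^k\leq C|v-v'|^k,\qquad|v|,|v'|\leq2\delta\sqrt T.
\end{align*}
Let $\mathsf C$ be a cube of the unit lattice that meets $\{|v|\leq\delta\sqrt T\}$. The field $Z_T$ is a.s.\ continuous, and $1/2<1-p/k$. By Kolmogorov's continuity theorem, the $1/2$-H\"older seminorm $H_{\mathsf C}$ of $Z_T^{1/k}$ on $\mathsf C$ satisfies
\begin{align}
\EE^\nu H_{\mathsf C}^k\leq C,\label{eq.Holder}
\end{align}
uniformly in $\mathsf C$ and $T$. Place a grid of mesh $1/n$ on $\mathsf C$. If $\sup_{\mathsf C}Z_T\geq1$, then either $Z_T^{1/k}\geq1/2$ at a grid point, or $H_{\mathsf C}\geq c\sqrt n$. With $s:=\mathrm{dist}(0,\mathsf C)$, Lemma \ref{le:local} and \eqref{eq.Holder} give
\begin{align*}
\PP^\nu\big(\sup\nolimits_{\mathsf C}Z_T\geq1\big)\leq Cn^pe^{-cs^2}+Cn^{-2p}\leq Ce^{-cs^2/2},
\end{align*}
where we chose $n=\lceil e^{cs^2/(2p)}\rceil$. Summing over the cubes, we obtain $\PP^\nu(r\leq|\hat v_T|\leq\delta\sqrt T)\leq Ce^{-cr^2}$. By Corollary \ref{cor:consistency}, $\PP^\nu(|\hat v_T|>\delta\sqrt T)\leq Ce^{-cT}$. This is at most $Ce^{-cr^2}$, with a smaller $c$, in the relevant range $r\leq\sqrt T\,\mathrm{diam}\,\Theta$. So (a) holds for $\nu'=\nu$.

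By \eqref{eq.Holder}, the fields $Z_T^{1/k}$ are tight in the space of continuous functions on any fixed ball. So are $\bar Z_T^{1/k}$, since $\Delta_T$ is tight. The pointwise convergence in Theorem \ref{thm:LAN} is therefore locally uniform: $\sup_{|v|\leq r}|\log Z_T(v)-\log\bar Z_T(v)|\to0$ in probability, for every $r$. Both $\hat v_T$ and $v^*_T:=\cI^{-1}\Delta_T$ are tight. Hence, with probability tending to one,
\begin{align*}
0\leq\log Z_T(\hat v_T)-\log Z_T(v_T^*)=-\tfrac12(\hat v_T-v_T^*)^\top\cI(\hat v_T-v^*_T)+o_\PP(1).
\end{align*}
It follows that $\hat v_T=\cI^{-1}\Delta_T+o_\PP(1)$ and $2\log Z_T(\hat v_T)=\Delta_T^\top\cI^{-1}\Delta_T+o_\PP(1)$.

By \eqref{eq.initial}, the tail bound and these two expansions remain valid under $\PP^{\nu'}$. Theorem \ref{thm:LAN}, applied with $\nu'$, gives $\Delta_T\Rightarrow\mathrm N(0,\cI)$ under $\PP^{\nu'}$. This proves (a) and (b), the convergence of moments being a consequence of (a). The same theorem shows that $\PP^{\theta_T,\nu'}_{Y,T}$ is contiguous to $\PP^{\theta_0,\nu'}_{Y,T}$. So the expansion of $\hat v_T$ holds under $\PP^{\theta_T,\nu'}$ as well, and $\Delta_T\Rightarrow\mathrm N(\cI v,\cI)$ under these measures, by Le Cam's third lemma. This gives (c).
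\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Fisher}]
Suppose that $v^\top\cI v=0$ for some $v\neq0$. Let $K$ and $F$ correspond to $v$, and put $\bar F^\theta:=\EE^{\theta,\nu_0^\theta}F$. Fix $s>0$ and let $\theta_T:=\theta_0+sv/\sqrt T$. By Theorem \ref{thm:LAN}, $L_T^{\theta_T,\mu}/L_T^{\theta_0,\mu}\to1$ in $\bar\PP$-probability. By Scheff\'e's lemma and \eqref{eq.stationary}, $d_T(\theta_T,\theta_0)\to0$.

Let $\hat F_T$ be the average of $F(\bY_{jK,(j+1)K})$ over $j<\lfloor T/K\rfloor$. By \eqref{eq.var} and Chebyshev's inequality, there is a constant $C_3$ such that
\begin{align*}
\PP^{\theta,\nu_0^\theta}\big(|\hat F_T-\bar F^\theta|\leq C_3/\sqrt T\big)\geq3/4
\end{align*}
for all $T\geq K$ and all $\theta$ near $\theta_0$. Once $d_T(\theta_T,\theta_0)<1/2$, these events for $\theta=\theta_T$ and $\theta=\theta_0$ must intersect, so $|\bar F^{\theta_T}-\bar F^{\theta_0}|\leq2C_3/\sqrt T$. Hence the derivative of $\bar F^\theta$ at $\theta_0$ in the direction $v$ is at most $2C_3/s$ in absolute value. As $s$ is arbitrary, the derivative vanishes, which contradicts the choice of $F$.
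\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{le:moments}}\label{subse:moments}

Let $U_t:=V^2(X_t)$ and $c_0:=1/\Lambda$. By Assumptions \ref{ass:rec} and \ref{ass:reg}, $dU\leq(C-2c_0U)\,dt+dN$, where $N$ is a local martingale with $d\langle N\rangle\leq CU\,dt$. Let $\phi$ be a deterministic positive $C^1$ function, so small that $\phi^2d\langle N\rangle/2\leq c_0\phi U\,dt$. Then
\begin{align*}
\phi_tU_t+\int_0^t(c_0\phi_s-\phi_s')\,U_s\,ds\leq\phi_0U_0+C\int_0^t\phi_s\,ds+\log\cE\Big(\int_0^\cdot\phi_s\,dN_s\Big)_t.
\end{align*}
Exponentiate and take expectations. The choice $\phi_s=\epsilon e^{-c_0(t-s)}$ gives \eqref{eq.mom1}, and $\phi\equiv\epsilon/c_0$ gives \eqref{eq.mom2}. For \eqref{eq.mom3}, put $\epsilon':=\epsilon/(1-e^{-c_0})$, so that $\epsilon+\epsilon'e^{-c_0K}\leq\epsilon'$. Condition successively at the times $(n-1)K,\ldots,K,0$ and apply \eqref{eq.mom1} with $\epsilon'$ each time. This bounds the left side of \eqref{eq.mom3} by $e^{C\epsilon'n}\int e^{\epsilon'V^2}d\nu$. \qed

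\subsection{Proof of Lemma \ref{le:ergodic}}\label{subse:ergodic}

We omit $\theta$ and use the log-Harnack inequality of \cite[Theorem 1.1(1)]{Wang}. It states that, if $|\sigma(x)-\sigma(x')|^2+2(b(x)-b(x'))\cdot(x-x')\leq\kappa|x-x'|^2$ and $\sigma^\top\sigma\geq\Lambda^{-1}\mathrm{Id}$, then every bounded measurable $f\geq1$ satisfies
\begin{align*}
\EE^{\delta_{x'}}\log f(X_t)\leq\log\EE^{\delta_x}f(X_t)+\frac{\kappa\Lambda|x-x'|^2}{2(1-e^{-\kappa t})},\quad t>0.
\end{align*}
Both conditions hold by \eqref{eq.coef} and Assumption \ref{ass:reg}. By the Donsker--Varadhan formula, the relative entropy $\mathrm{Ent}$ of $P_t(x',\cdot)$ with respect to $P_t(x,\cdot)$ is bounded by the last term. Hence, for each $t>0$, all the measures $P_t(x,\cdot)$ are equivalent, and any invariant law is equivalent to them.

The rest is the proof of Harris' theorem given in \cite{HM}. By \eqref{eq.mom1} and Jensen's inequality, $P_sV\leq CV$ for all $s$, and $P_1V\leq\gamma V+C_0$ with $\gamma<1$. Let $\ell:=4C_0/(1-\gamma)$. The set $\{V\leq\ell\}$ is bounded in $\sX$. By the entropy bound and the Bretagnolle--Huber inequality, there is $\alpha>0$ such that
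\begin{align*}
\|P_1(x,\cdot)-P_1(x',\cdot)\|_\TV\leq1-\tfrac12e^{-\mathrm{Ent}}\leq1-\alpha\quad\text{whenever }V(x)+V(x')\leq\ell.
\end{align*}
Put $\beta:=\alpha/(4C_0)$ and $\mathsf d(x,x'):=\bone_{\{x\neq x'\}}(1+\beta V(x)+\beta V(x'))$. Fix $x\neq x'$ and let $S:=V(x)+V(x')$. Under a maximal coupling of $P_1(x,\cdot)$ and $P_1(x',\cdot)$, the mean of $\mathsf d$ is at most
\begin{align*}
1-\alpha/2+\gamma\beta S\quad\text{if }S\leq\ell,\qquad\qquad1+\tfrac{1+\gamma}2\,\beta S\quad\text{if }S>\ell.
\end{align*}
In both cases, it is at most $e^{-c}\,\mathsf d(x,x')$. Iterating, we obtain
\begin{align*}
\|P_t(x,\cdot)-P_t(x',\cdot)\|_\TV\leq Ce^{-ct}\big(V(x)+V(x')\big).
\end{align*}
Integrating in $x'$ with respect to $P_s(x,\cdot)$ gives $\|P_t(x,\cdot)-P_{t+s}(x,\cdot)\|_\TV\leq Ce^{-ct}V(x)$. So $P_t(x,\cdot)$ converges in total variation to a law $\nu_0$ that does not depend on $x$. This is the unique invariant law, and \eqref{eq.ergodic} holds. Letting $t\to\infty$ in \eqref{eq.mom1} shows that $\nu_0$ is sub-Gaussian. All the constants depend only on $q$ and $\Lambda$. \qed

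\begin{thebibliography}{DMOvH11}

\bibitem[Bil61]{Billingsley} P.~Billingsley, \emph{The Lindeberg--L\'evy theorem for martingales}, Proc. Amer. Math. Soc. \textbf{12} (1961), 788--792.

\bibitem[BR96]{BR} P.~J. Bickel and Y.~Ritov, \emph{Inference in hidden Markov models I: local asymptotic normality in the stationary case}, Bernoulli \textbf{2} (1996), 199--228.

\bibitem[BRR98]{BRR} P.~J. Bickel, Y.~Ritov, and T.~Ryd\'en, \emph{Asymptotic normality of the maximum-likelihood estimator for general hidden Markov models}, Ann. Statist. \textbf{26} (1998), 1614--1635.

\bibitem[Chi09]{Chigansky} P.~Chigansky, \emph{Maximum likelihood estimator for hidden Markov models in continuous time}, Stat. Inference Stoch. Process. \textbf{12} (2009), 139--163.

\bibitem[Cla78]{Clark} J.~M.~C. Clark, \emph{The design of robust approximations to the stochastic differential equations of nonlinear filtering}, Communication Systems and Random Process Theory, Sijthoff \& Noordhoff, 1978, pp.~721--734.

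\bibitem[Dav68]{Davydov} Yu.~A. Davydov, \emph{Convergence of distributions generated by stationary stochastic processes}, Theory Probab. Appl. \textbf{13} (1968), 691--696.

\bibitem[DMOvH11]{DMOvH} R.~Douc, E.~Moulines, J.~Olsson, and R.~van Handel, \emph{Consistency of the maximum likelihood estimator for general hidden Markov models}, Ann. Statist. \textbf{39} (2011), 474--513.

\bibitem[DMR04]{DMR} R.~Douc, E.~Moulines, and T.~Ryd\'en, \emph{Asymptotic properties of the maximum likelihood estimator in autoregressive models with Markov regime}, Ann. Statist. \textbf{32} (2004), 2254--2304.

\bibitem[Dou05]{Douc} R.~Douc, \emph{Non singularity of the asymptotic Fisher information matrix in hidden Markov models}, arXiv:math/0511631 (2005).

\bibitem[EN24]{EN} I.~Ekren and S.~Nadtochiy, \emph{Consistency of MLE in partially observed diffusion models on a torus}, arXiv:2412.03380 (2024).

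\bibitem[GG26]{GG} S.~Gaudlitz and H.~M. G\"okalp, \emph{Parameter estimation in a fully coupled partially observed Ornstein--Uhlenbeck process}, arXiv:2606.30443 (2026).

\bibitem[GO02]{GO} P.~W. Glynn and D.~Ormoneit, \emph{Hoeffding's inequality for uniformly ergodic Markov chains}, Statist. Probab. Lett. \textbf{56} (2002), 143--146.

\bibitem[HM11]{HM} M.~Hairer and J.~C. Mattingly, \emph{Yet another look at Harris' ergodic theorem for Markov chains}, Seminar on Stochastic Analysis, Random Fields and Applications VI, Birkh\"auser, 2011, pp.~109--117.

\bibitem[HMS11]{HMS} M.~Hairer, J.~C. Mattingly, and M.~Scheutzow, \emph{Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations}, Probab. Theory Related Fields \textbf{149} (2011), 223--259.

\bibitem[IK81]{IK} I.~A. Ibragimov and R.~Z. Khasminskii, \emph{Statistical Estimation: Asymptotic Theory}, Springer, 1981.

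\bibitem[JP99]{JP} J.~L. Jensen and N.~V. Petersen, \emph{Asymptotic normality of the maximum likelihood estimator in state space models}, Ann. Statist. \textbf{27} (1999), 514--535.

\bibitem[Kut23]{Kutoyants} Yu.~A. Kutoyants, \emph{Hidden ergodic Ornstein--Uhlenbeck process and adaptive filter}, arXiv:2304.08857 (2023).

\bibitem[LCY88]{LeCamYang} L.~Le~Cam and G.~L. Yang, \emph{On the preservation of local asymptotic normality under information loss}, Ann. Statist. \textbf{16} (1988), 483--520.

\bibitem[NY22]{NY} S.~Nadtochiy and Y.~Yin, \emph{Consistency of MLE for partially observed diffusions, with application in market microstructure modeling}, arXiv:2201.07656 (2022).

\bibitem[RW23]{RW} P.~Ren and F.-Y. Wang, \emph{Bi-coupling method and applications}, arXiv:2302.13500 (2023).

\bibitem[vdVW96]{vdVW} A.~W. van~der Vaart and J.~A. Wellner, \emph{Weak Convergence and Empirical Processes}, Springer, 1996.

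\bibitem[vH09]{vH} R.~van Handel, \emph{The stability of conditional Markov processes and Markov chains in random environments}, Ann. Probab. \textbf{37} (2009), 1876--1925.

\bibitem[Wan11]{Wang} F.-Y. Wang, \emph{Harnack inequality for SDE with multiplicative noise and extension to Neumann semigroup on nonconvex manifolds}, Ann. Probab. \textbf{39} (2011), 1449--1467.

\end{thebibliography}

\end{document}
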